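# Projections over lamplighter group C\*-algebras and classification by ordered K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-trivial finite group and $L_F=F\wr\mathbb Z$. Flores, Pooya and Valette described the Baum–Connes isomorphism for $L_F$ and found that the K-groups of $C^*L_F$ do not depend on $F$. We show that the degree zero assembly map is an isomorphism already at the level of monoids of projections. This follows from a non-stable Pimsner–Voiculescu theorem for all unital AF algebras. We then prove that the *ordered* group $K_0(C^*L_F)$ determines the algebra $\mathbb CF$. This classifies all the algebras $C^*L_F$ up to isomorphism and up to Morita equivalence. Finally, we show that they have real rank one.

## 1. Introduction

For a C\*-algebra $E$, let $\mathcal V(E)$ be the monoid of Murray–von Neumann classes of projections in matrix algebras over $E$. The positive cone of $K_0(E)$ is the image of $\mathcal V(E)$. Order isomorphisms of $K_0$-groups are not required to preserve the class of the unit.

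### Previously known results

Flores, Pooya and Valette [FPV] gave an explicit proof that the assembly maps
$$\mu_i:K_i^{L_F}(\underline EL_F)\to K_i(C^*L_F)$$
are isomorphisms. For every non-trivial $F$, the group $K_0$ is free abelian of countably infinite rank and $K_1\cong\mathbb Z$. They raised two questions.

1. Does $C^*L_F\cong C^*L_{F'}$ imply $\mathbb CF\cong\mathbb CF'$? They proved this when one of the two groups is abelian.
2. What is the real rank of $C^*L_F$? They showed that it is $1$, $2$ or $3$.

The computation of the K-groups was extended to free acting groups by Pooya [P], and to acting groups satisfying the Baum–Connes conjecture with coefficients by Li [L]. Chakraborty, Echterhoff, Kranz and Nishikawa [CEKN] extended it to Bernoulli shifts over any finite-dimensional C\*-algebra, and over many other algebras. These formulas describe abstract groups, so they do not distinguish the algebras $C^*L_F$.

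In the commutative case the order is also known. Boyle and Handelman [BH] computed the positive cone of $K_0(C(X)\rtimes\mathbb Z)$ for zero-dimensional $X$. They showed that this ordered group determines an irreducible shift of finite type up to flow equivalence. This covers Theorem C below when both groups are abelian. The monoid $\mathcal V$ is known for graph algebras [AMP]. See [A] for the question of comparing it with a dynamical type semigroup.

### New results

For an automorphism $\alpha$ of $B$, let $\mathcal V(B)_\alpha$ be the quotient of $\mathcal V(B)$ by the smallest monoid congruence identifying every $x$ with $\alpha_*x$.

**Theorem A.** *For every unital AF algebra $B$ and every automorphism $\alpha$ of $B$, the inclusion induces an isomorphism*
$$\mathcal V(B)_\alpha\cong\mathcal V(B\rtimes_\alpha\mathbb Z).$$

For a finite group $\Delta$, let $R^+(\Delta)=\mathcal V(\mathbb C\Delta)$ be its monoid of finite-dimensional representations. For a group $\Gamma$, let $\mathcal R(\Gamma)$ be the direct sum of the $R^+(\Delta)$ over the finite subgroups $\Delta\le\Gamma$, modulo the identifications given by induction and conjugation. The inclusions $\mathbb C\Delta\subset C^*\Gamma$ define a map $\mu^+:\mathcal R(\Gamma)\to\mathcal V(C^*\Gamma)$. By the description of $K_0^{L_F}(\underline EL_F)$ in [FPV], the map $\mu_0$ is the group completion of $\mu^+$ when $\Gamma=L_F$.

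**Corollary B.** *Let $\Gamma=\Lambda\rtimes\mathbb Z$ with $\Lambda$ countable and locally finite. Then $\mu^+$ is an isomorphism. In particular, every finitely generated projective $C^*\Gamma$-module is induced from a finite subgroup.*

*The commutative monoid $\mathcal V(C^*L_F)$ has a presentation with one generator $\langle w\rangle$ for each non-empty word $w$ over $\hat F$, and relations*
$$\langle w\rangle=\sum_{\pi\in\hat F}(\dim\pi)\langle w\pi\rangle=\sum_{\pi\in\hat F}(\dim\pi)\langle \pi w\rangle .$$

The next theorem answers the first question in a stronger form.

**Theorem C.** *For non-trivial finite groups $F,F'$, the following are equivalent.*

1. *$C^*L_F\cong C^*L_{F'}$.*
2. *$C^*L_F$ and $C^*L_{F'}$ are Morita equivalent.*
3. *$K_0(C^*L_F)$ and $K_0(C^*L_{F'})$ are order isomorphic.*
4. *$\mathbb CF\cong\mathbb CF'$.*

For example, let $F$ be the product of the dihedral group of order $8$ with $(\mathbb Z/2)^2$, and let $F'$ be extraspecial of order $32$. The two C\*-algebras have the same K-groups, range of the canonical trace, abelianization and stable rank. They are not Morita equivalent, because $\mathbb CF=\mathbb C^{16}\oplus M_2^{\oplus4}$ and $\mathbb CF'=\mathbb C^{16}\oplus M_4$.

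We prove Theorem C for all Bernoulli shifts with non-simple finite-dimensional base. Let $A=\bigoplus_{s\in S}M_{d_s}$ with $2\le|S|<\infty$, and put $E_A=A^{\otimes\mathbb Z}\rtimes\mathbb Z$. Let $\Pi(A)$ be the set of primes dividing every $d_s$. Let $\bar d_s$ be the largest divisor of $d_s$ with no prime factor in $\Pi(A)$.

**Theorem C′.** *For two such algebras $A,A'$, the following are equivalent.*

1. *$E_A\cong E_{A'}$.*
2. *$E_A$ and $E_{A'}$ are Morita equivalent.*
3. *$K_0(E_A)$ and $K_0(E_{A'})$ are order isomorphic.*
4. *$\Pi(A)=\Pi(A')$, and the multisets $(\bar d_s)_{s\in S}$ and $(\bar d'_s)_{s\in S'}$ are equal.*

Theorem C is the case $A=\mathbb CF$. Here $E_A=C^*L_F$, and $\Pi(A)=\emptyset$ because of the trivial representation.

The last theorem answers the second question.

**Theorem D.** *If $\Lambda$ is countable and locally finite, then $C^*(\Lambda\rtimes\mathbb Z)$ has real rank one. In particular, $C^*L_F$ has real rank one.*

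## 2. Projections in crossed products of AF algebras

The proof of Theorem A adapts Kivelson's construction of Wannier functions from a compressed position operator [Kiv]. The perturbation in §2.2 comes from Connes' proof of the Thom isomorphism [C].

We use three standard facts.

- For an AF algebra $B$, we have $\mathcal V(B)=K_0(B)^+$.
- Hereditary subalgebras of AF algebras are AF.
- If $J$ is an AF ideal in a C\*-algebra $C$, then every projection of $C/J$ lifts to a projection of $C$ (Brown and Elliott; see [D, §III.6]).

Put $E=B\rtimes_\alpha\mathbb Z$, with $ubu^*=\alpha(b)$. Since $M_n(E)=M_n(B)\rtimes\mathbb Z$, we may replace $B$ by $M_n(B)$ whenever convenient.

### 2.1. Position operators

Let $\mathbb E:E\to B$ be the canonical faithful conditional expectation. Complete $E$ to a Hilbert $B$-module $\mathcal M$ using $\langle x,y\rangle=\mathbb E(x^*y)$. The vectors $u^n$ form an orthonormal basis. We regard $E$ both as a subspace of $\mathcal M$ and, by left multiplication, as a subalgebra of the adjointable operators $\mathcal L$.

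The compact operators $\mathcal K\cong B\otimes\mathcal K(\ell^2\mathbb Z)$ form an AF algebra. Write $\Theta_\xi$ for the operator $\eta\mapsto\xi\langle\xi,\eta\rangle$. Every projection $q\in\mathcal K$ is a finite sum $\sum_i\Theta_{\xi_i}$ with $\xi_i\in q\mathcal M$. The usual identification $\mathcal V(\mathcal K)=\mathcal V(B)$ sends $[q]$ to the class of the matrix $(\langle\xi_i,\xi_j\rangle)$.

Right multiplication $R\xi=\xi u$ satisfies $\langle R\xi,R\eta\rangle=\alpha^{-1}\langle\xi,\eta\rangle$. Therefore $\theta(T)=RTR^{-1}$ defines an automorphism of $\mathcal L$. It fixes $E$, sends $\Theta_\xi$ to $\Theta_{\xi u}$, and induces $\alpha_*^{-1}$ on $\mathcal V(\mathcal K)$.

Let $N$ be the self-adjoint regular operator given by $N(u^nb)=nu^nb$. The unitaries $e^{itN}$ implement the dual action $\beta_t$, which fixes $B$ and sends $u$ to $e^{it}u$. Let $E^1$ be the algebra of $C^1$ elements for $\beta$. It is a dense \*-subalgebra, closed under holomorphic functional calculus. Each $x\in E^1$ preserves the domain of $N$, and $\delta(x)=[N,x]$ lies in $E$.

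A **position operator** is an operator $D=N+k$ with $k=k^*\in E$. It is self-adjoint and regular. It has compact resolvent, because $N$ does. Since $RNR^{-1}=N-1$,
$$\theta(g(D))=g(D-1)\qquad(g\in C_b(\mathbb R)).$$

**Lemma 2.1.** *Let $D,D_1,D_2$ be position operators.*

*(a) If $g\in C_c^\infty(\mathbb R)$, then $g(D)\mathcal M\subset E$.*

*(b) If $g\in C([-\infty,\infty])$, then $g(D_1)-g(D_2)\in\mathcal K$. The norm of this difference tends to $0$ as $\|D_1-D_2\|\to0$, uniformly in $D_1,D_2$.*

*Proof.* (a) The Dyson series gives $e^{itD}=w_te^{itN}$, where $w_t$ is the norm-continuous path of unitaries in $E$ solving $w_t'=iw_t\beta_t(k)$, $w_0=1$. Write $g(s)=\int h(t)e^{its}dt$ with $h\in L^1(\mathbb R)$. For $x\in E\subset\mathcal M$,
$$g(D)x=\int h(t)\,w_t\beta_t(x)\,dt\in E .$$

By a partition of unity, we may assume that $g$ is supported in an interval of length less than $1$. Put $z=g(D)x$. For $n\ne0$, the vector $zu^n=g(D-n)(xu^n)$ is orthogonal to $z$, so $\mathbb E(z^*zu^n)=0$. Hence $z^*z=\langle z,z\rangle$. Thus the norms of $E$ and $\mathcal M$ agree on the subspace $g(D)E$. Its closure in $\mathcal M$ therefore lies in $E$, and this closure contains $g(D)\mathcal M$.

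(b) We have $\int_1^T\operatorname{Re}(x+is)^{-1}ds=\arctan x-\arctan(x/T)$. Applying this to $D_1,D_2$ and letting $T\to\infty$ gives
$$\arctan D_1-\arctan D_2=\int_1^\infty\operatorname{Re}\big[(D_1+is)^{-1}(D_2-D_1)(D_2+is)^{-1}\big]\,ds .$$
The integrand is compact, with norm at most $s^{-2}\|D_1-D_2\|$. This proves the assertion for $\arctan$, and hence for polynomials in $\arctan$. These are dense in $C([-\infty,\infty])$. ∎

### 2.2. Cuts

Let $P\in E^1$ be a projection. Call $D=N+k$ **adapted** to $P$ if $\delta(P)+[k,P]=0$. In that case $P$ commutes with all functions of $D$.

Adapted operators exist. Indeed, $\delta(P)=P\delta(P)+\delta(P)P$ and $\delta(P)^*=-\delta(P)$, so $k=[P,\delta(P)]$ works. They form a convex set, stable under adding real scalars.

Let $\phi$ be the continuous function that is $0$ on $(-\infty,0]$, linear on $[0,\frac14]$, and $1$ on $[\frac14,\infty)$. For $D$ adapted to $P$, a **cut** for $(P,D)$ is a projection $Q\in\mathcal L$ such that, for $g\in C_b(\mathbb R)$:

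- (C1) $Q-P\phi(D)\in\mathcal K$;
- (C2) $Pg(D)Q=Q$ whenever $g=1$ on $[0,\infty)$;
- (C3) $Qg(D)=Pg(D)$ whenever $g=0$ on $(-\infty,\frac14]$.

By (C2), $Q\le P$, and $g(D)Q=0$ whenever $g=0$ on $[0,\infty)$. Also, $\theta^n(Q)$ is a cut for $(P,D-n)$.

**Lemma 2.2.** *Every such pair $(P,D)$ has a cut.*

*Proof.* Put $y=P\phi(D)$ and $m=y-y^2=P(\phi-\phi^2)(D)\in\mathcal K$. The hereditary subalgebra $J=\overline{m\mathcal Km}$ is AF and contains $m$. It is an ideal in the C\*-algebra $\mathbb Cy+J$, and $y$ is a projection modulo $J$. So there is a projection $Q\in y+J$. Condition (C1) is clear. In the situation of (C2), $Pg(D)$ fixes both $y$ and $m$. In the situation of (C3), $yg(D)=Pg(D)$ and $mg(D)=0$. ∎

Put $\psi(s)=\phi(s-\frac14)$. Suppose that $Q_1$ is a cut for $(P,D_1)$ and $Q_2$ is a cut for $(P,D_2-t)$, where $t\ge\frac12$. Then $Q_2=P\psi(D_2)Q_2$ by (C2), and $(1-Q_1)P\psi(D_1)=0$ by (C3). Therefore
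$$\|(1-Q_1)Q_2\|\le\|\psi(D_2)-\psi(D_1)\|.\tag{1}$$

Taking $D_1=D_2$ and $t=1$ shows that $\theta(Q)\le Q$ for every cut $Q$. By (C1) and Lemma 2.1(b), all cuts for a given $P$ agree modulo $\mathcal K$. Hence
$$q=Q-\theta(Q)$$
is a projection in $\mathcal K$. We write $c(Q)=[q]\in\mathcal V(B)$.

### 2.3. Surjectivity in Theorem A

Every projection in $E$ is equivalent to a projection $P\in E^1$. Choose an adapted $D$ and a cut $Q$, and let $q=Q-\theta(Q)$.

The projections $\theta^n(q)$ are mutually orthogonal, and
$$\sum_{n=-r}^{r-1}\theta^n(q)=\theta^{-r}(Q)-\theta^r(Q).$$
For $g\in C_c(\mathbb R)$ and large $r$, conditions (C2) and (C3) show that this operator agrees with $P$ on $g(D)\mathcal M$. The union of these subspaces is dense. So $\sum_n\theta^n(q)=P$ strongly.

Choose a real $g\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,2]$. Write $1-g=g_-+g_+$, where $g_-$ vanishes on $[0,\infty)$ and $g_+$ vanishes on $(-\infty,2]$. Then
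$$g_-(D)Q=0=g_-(D)\theta(Q),\qquad g_+(D)Q=g_+(D)P=g_+(D)\theta(Q).$$
Hence $g(D)q=q$, and Lemma 2.1(a) gives $q\mathcal M\subset E$.

Write $q=\sum_{i=1}^m\Theta_{\xi_i}$ with $\xi_i\in q\mathcal M\subset E$. For $n\neq0$, the vector $\xi_ju^n\in\theta^n(q)\mathcal M$ is orthogonal to $\xi_i$. Thus $\xi_i^*\xi_j\in B$. For $x\in E$, expanding $\xi_i^*x$ in the basis $(u^n)$ gives
$$\sum_i\xi_i\xi_i^*x=\sum_{i,n}\xi_iu^n\langle\xi_iu^n,x\rangle=\sum_n\theta^n(q)x=Px .$$
So the row $v=(\xi_1,\dots,\xi_m)$ satisfies $vv^*=P$ and $v^*v\in M_m(B)$. This proves surjectivity.

### 2.4. Injectivity in Theorem A

**Lemma 2.3.** *The image of $c(Q)$ in $\mathcal V(B)_\alpha$ depends only on $P$.*

*Proof.* By Lemma 2.1(b), there is $\varepsilon>0$ such that $\|\psi(D_1)-\psi(D_2)\|<1$ for all position operators with $\|D_1-D_2\|<\varepsilon$. Take two such operators adapted to $P$. Let $Q_1$ be a cut for $(P,D_1)$ and $Q_2$ a cut for $(P,D_2-\frac12)$. Two applications of (1) give
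$$\|(1-Q_1)Q_2\|<1,\qquad\|(1-Q_2)\theta(Q_1)\|<1 .$$

All cuts for $P$ lie in the $\theta$-invariant algebra $C=\mathcal K+\mathbb CQ_1$. Since $K_1(C/\mathcal K)=0$, the group $K_0(\mathcal K)$ embeds in $K_0(C)$.

By the first inequality, $Q_2Q_1Q_2$ is invertible in $Q_2CQ_2$. So $v=Q_1Q_2(Q_2Q_1Q_2)^{-1/2}$ satisfies $v^*v=Q_2$ and $vv^*\le Q_1$, and $Q_1-vv^*\in\mathcal K$. Hence
$$x=[Q_1]-[Q_2]\in K_0(\mathcal K)^+=\mathcal V(B).$$
Likewise $y=[Q_2]-[\theta(Q_1)]\in\mathcal V(B)$. Now
$$c(Q_1)=x+y,\qquad c(Q_2)=y+\theta_*x,$$
and these have the same image in $\mathcal V(B)_\alpha$.

Given cuts for two arbitrary adapted operators, divide the segment between the operators into steps shorter than $\varepsilon$. Choose cuts at the intermediate points. If $D,D'$ are consecutive points, the preceding argument compares both of their cuts with one cut for $(P,D-\frac12)$. ∎

Let $e,f\in B$ be projections that are equivalent in $E$. After passing to $M_2(B)$, we have $f=z_0ez_0^*$ for a unitary $z_0\in E$. Choose $z_1\in E^1$ close to $z_0$, and put
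$$z_2=fz_1e+(1-f)z_1(1-e),\qquad z=z_2(z_2^*z_2)^{-1/2}.$$
Then $z\in E^1$ is unitary and $zez^*=f$.

The operator $D=N+\frac12$ is adapted to both $e$ and $f$. The projections $Q_e=e\phi(D)$ and $Q_f=f\phi(D)$ are cuts. Since $Q_e-\theta(Q_e)=\Theta_e$, we have $c(Q_e)=[e]$, and similarly $c(Q_f)=[f]$.

The position operator $zDz^*=D+z\delta(z^*)$ is also adapted to $f$, with cut $zQ_ez^*$. Since $\theta(z)=z$, we have $c(zQ_ez^*)=[z\Theta_ez^*]=[e]$. By Lemma 2.3, $[e]=[f]$ in $\mathcal V(B)_\alpha$. This completes the proof of Theorem A. ∎

### 2.5. Proof of Corollary B

The finite subgroups of $\Gamma$ lie in $\Lambda$ and form a directed set. Imposing only the induction relations therefore gives $\varinjlim\mathcal V(\mathbb C\Delta)=\mathcal V(C^*\Lambda)$. On this monoid, conjugation by $\Lambda$ is trivial and conjugation by the generator of $\mathbb Z$ is $\alpha_*$. So $\mathcal R(\Gamma)=\mathcal V(C^*\Lambda)_\alpha$, and Theorem A applies.

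For $L_F$, use the subgroups $F^I$ with $I$ a finite interval. The monoid $R^+(F^I)$ is free on the words placed on $I$. Enlarging $I$ by one point gives the stated relations, and passing to coinvariants forgets the position of a word. ∎

## 3. Ordered cohomology of full shifts

Let $X=S^{\mathbb Z}$ with $2\le|S|<\infty$, and let $\sigma$ be the left shift. All functions on $X$ are locally constant. Put $\partial f=f\circ\sigma-f$ and
$$H=C(X,\mathbb Q)/\partial C(X,\mathbb Q).$$
Let $H^+$ be the image of the non-negative functions and $H_{\mathbb Z}$ the image of the integer-valued functions.

A **cycle** is a periodic orbit $\gamma$. It defines a functional on $H$ by $\gamma[f]=\sum_{x\in\gamma}f(x)$.

The use of graphs, periodic orbits and doubly asymptotic orbits to study ordered cohomology goes back to [BH] and [KRW]. Our additional difficulty is that an isomorphism of $K_0$-groups is not known in advance to respect $H_{\mathbb Z}$. We recover this lattice, up to a scalar, from the rational order.

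### 3.1. Order ideals and cycles

A subshift is a closed invariant subset $Y\subset X$, possibly empty. Its graph $\mathcal G_n(Y)$ has the $n$-letter words of $Y$ as vertices and the $(n+1)$-letter words as edges. After composing with a power of $\sigma$, any function becomes a function on the edges of $\mathcal G_n(X)$ for large $n$.

The first lemma is the usual Livšic argument.

**Lemma 3.1.** *An element $g\in H$ lies in $H_{\mathbb Z}$ if and only if $\gamma(g)\in\mathbb Z$ for every cycle $\gamma$.*

*Proof.* Necessity is clear. Conversely, represent $g$ by a function $f$ on the edges of the strongly connected graph $\mathcal G_n(X)$. Its sums along closed paths are integers. Let $h(v)$ be the sum of $f$ along a chosen path from a base vertex to $v$. On each edge, $f-\partial h$ is a difference of two sums along closed paths. ∎

Call $Y$ **recurrent** if, for every $n$, every edge of $\mathcal G_n(Y)$ lies on a closed path. This is chain recurrence. Finite unions of recurrent subshifts are recurrent. The forward and backward limit sets of a point are non-empty and have strongly connected graphs, so they are recurrent.

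An **order ideal** is a subspace $I\subset H$, spanned by $I\cap H^+$, such that $g_1,g_2\in H^+$ and $g_1+g_2\in I$ imply $g_1\in I$. Put
$$I(Y)=\{[f]:f|_Y=0\}.$$

**Lemma 3.2.** *The map $Y\mapsto I(Y)$ is an order anti-isomorphism from recurrent subshifts onto order ideals. If $Y$ is recurrent, $f\ge0$ and $[f]\in I(Y)$, then $f|_Y=0$.*

*Proof.* In the last assertion, $f$ agrees on $Y$ with a coboundary. For large $n$, it therefore sums to zero along each closed path of $\mathcal G_n(Y)$. Being non-negative, it vanishes on every edge. It follows that $I(Y)$ is an order ideal, and that $X\setminus Y$ is the union of the clopen sets $U$ with $[1_U]\in I(Y)$. In particular, $I(Y_1)\subset I(Y_2)$ if and only if $Y_2\subset Y_1$.

Now let $I$ be an order ideal. Let $Y$ be the complement of the union of the clopen sets $U$ with $[1_U]\in I$. By compactness, $[1_U]\in I$ if and only if $U\cap Y=\emptyset$. Every $f\geq0$ dominates a positive multiple of the indicator of its support, so $I=I(Y)$.

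Suppose that an edge $w$ of $\mathcal G_n(Y)$ lies on no closed path. Let $1_w$ be the indicator of its cylinder. Let $h$ be the indicator of the set of vertices reachable in $\mathcal G_n(Y)$ from the end of $w$. Then $\partial h\ge1_w$ on $Y$, so $k=\max(1_w-\partial h,0)$ vanishes on $Y$. Since $0\le[1_w]\le[k]$, we get $[1_w]\in I$. This is impossible because the cylinder meets $Y$. Hence $Y$ is recurrent. ∎

For a cycle $\gamma$ and large $m$, the graph $\mathcal G_m(\gamma)$ is a simple closed path. The clopen set $U_\gamma=\{x:x_0\cdots x_m\text{ is a word of }\gamma\}$ then satisfies
$$\gamma=\bigcap_{j\in\mathbb Z}\sigma^jU_\gamma .\tag{2}$$

**Lemma 3.3.** *The cycles are exactly the minimal non-empty recurrent subshifts $Y$ for which the order ideal $I(Y)$ is generated by one positive element.*

*Proof.* By (2) and Lemma 3.2, $[1-1_{U_\gamma}]$ generates $I(\gamma)$. Conversely, suppose that $[f]$ generates $I(Y)$, with $f\ge0$. Then $f$ vanishes on the edges of $\mathcal G_n(Y)$ for large $n$. A closed path in this graph gives a cycle $\gamma$ on which $f$ vanishes. Thus $I(Y)\subset I(\gamma)$ and $\gamma\subset Y$. Minimality gives $Y=\gamma$. ∎

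### 3.2. Loops and bigons

A **connection** from a cycle $a$ to a cycle $b$ is a non-periodic orbit with backward limit set $a$ and forward limit set $b$. A clopen set disjoint from $a\cup b$ contains only finitely many of its points. There are infinitely many connections from $a$ to $b$.

- A **loop** at $a$ is a subshift $Y=a\cup\kappa$, where $\kappa$ connects $a$ to itself. Its base is $Y_0=a$. Its recurrent subshifts are $\emptyset,a,Y$.
- A **bigon** on distinct cycles $a,b$ is a subshift $Y=a\cup b\cup\kappa\cup\rho$, where $\kappa$ connects $a$ to $b$ and $\rho$ connects $b$ to $a$. Its base is $Y_0=a\cup b$. Its recurrent subshifts are $\emptyset,a,b,a\cup b,Y$.

In both cases define $\ell_Y:I(Y_0)\to\mathbb Q$ by
$$\ell_Y[f]=\sum_{x\in Y\setminus Y_0}f(x)\qquad(f|_{Y_0}=0).$$
This is well defined. Indeed, if $\partial h$ vanishes on $Y_0$, then $h$ is constant on each cycle of $Y_0$, and the sum for $\partial h$ telescopes to zero.

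**Lemma 3.4.**

*(a) The functional $\ell_Y$ is positive, has kernel $I(Y)$, and maps $I(Y_0)\cap H_{\mathbb Z}$ onto $\mathbb Z$.*

*(b) Fix a base $Y_0$ and a cycle $\gamma\not\subset Y_0$. There are loops or bigons $Y_1,Y_2,\dots$ with this base such that, for each $g\in I(Y_0)$,*
$$\ell_{Y_{n+1}}(g)-\ell_{Y_n}(g)=\gamma(g)\quad\text{for all large }n .$$

*Proof.* (a) Positivity follows from Lemma 3.2, and clearly $I(Y)\subset\ker\ell_Y$. Suppose that $f|_{Y_0}=0$ and $\ell_Y[f]=0$. Define $h=0$ on $a$ and $h(x)=\sum_{j\ge1}f(\sigma^{-j}x)$ on $\kappa$. For a bigon, put $t=\sum_\kappa f$, and define $h=t$ on $b$ and $h(x)=t+\sum_{j\ge1}f(\sigma^{-j}x)$ on $\rho$. Since the total sum is zero, $h$ is locally constant on $Y$. Extend it to $X$. Then $f-\partial h$ vanishes on $Y$.

An integer-valued function with sum zero on each cycle of $Y_0$ can be made to vanish on $Y_0$ by subtracting an integer-valued coboundary. So $\ell_Y$ takes integer values on $I(Y_0)\cap H_{\mathbb Z}$. It takes the value $1$ on the indicator of a small neighbourhood of a point of $\kappa$.

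(b) Let $w_a,w_b,w$ be least period words of $a,b,\gamma$, with $b=a$ in the case of loops. Use the orbits of
$$\cdots w_aw_a\,w^n\,w_bw_b\cdots,$$
which are connections for large $n$. For bigons, add a fixed connection from $b$ to $a$. For large $n$, inserting one more copy of $w$ adds $\gamma[f]$ to the sum of $f$. ∎

### 3.3. Rigidity

Let $X'$ be another full shift, and let $\Phi:H\to H'$ be an order isomorphism. By Lemma 3.2, the rule $\Phi(I(Y))=I(Y')$ defines an order isomorphism $Y\mapsto Y'$ between the sets of recurrent subshifts. It preserves finite unions, since these are least upper bounds. By Lemma 3.3, it restricts to a bijection $\gamma\mapsto\gamma'$ of cycles. Since $I(\gamma)=\ker\gamma$,
$$\gamma'\circ\Phi=\lambda_\gamma\,\gamma\quad\text{for some }\lambda_\gamma\in\mathbb Q_{>0}.$$

**Lemma 3.5.** *The map $Y\mapsto Y'$ is a bijection from the bigons on $a,b$ onto the bigons on $a',b'$.*

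*Proof.* By symmetry, it suffices to show that the image of a bigon $Y=a\cup b\cup\kappa_1\cup\rho_1$ is a bigon. Choose other connections $\kappa_2,\rho_2$ and put $Y_{ij}=a\cup b\cup\kappa_i\cup\rho_j$. Then $Y$ lies in $Y_{12}\cup Y_{21}$ but in neither term. The same holds for the images, so $Y'$ has no dense orbit.

The recurrent subshifts of $Y'$ are $\emptyset,a',b',a'\cup b',Y'$. Let $y\in Y'\setminus(a'\cup b')$. A limit set of $y$ cannot be $Y'$, because there is no dense orbit. It cannot be $a'\cup b'$, because its graphs are strongly connected. So each limit set is $a'$ or $b'$. The two limit sets differ, since otherwise $Y'$ would contain a loop as a proper recurrent subshift. Thus every orbit in $Y'\setminus(a'\cup b')$ connects one of these cycles to the other.

Suppose, say, that one of them goes from $a'$ to $b'$. We find one in the opposite direction. Choose $m$ and $U=U_{b'}$ as in (2), with $U\cap a'=\emptyset$. For $n>m$, the graph $\mathcal G_n(Y')$ contains a path from an edge of $a'$ to an edge of $b'$. By recurrence it also contains a path back.

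On the path back, take the first edge having an $(m+1)$-letter subword that is not a word of $b'$. Only its last such subword fails to be a word of $b'$. This gives $z_n\in Y'\setminus U$ with $\sigma^{-j}z_n\in U$ for $1\le j\le n-m$. A limit point $z$ of the $z_n$ lies outside $b'$ and, by (2), has backward limit set $b'$. Its orbit therefore connects $b'$ to $a'$.

So $Y'$ contains a bigon on $a',b'$. That bigon is recurrent, and hence equals $Y'$. ∎

**Proposition 3.6.** *The number $\lambda_\gamma=\lambda$ is independent of $\gamma$. The map $\Psi=\lambda^{-1}\Phi$ has the following properties.*

*(a) $\gamma'\circ\Psi=\gamma$ for every cycle $\gamma$, and $\Psi(H_{\mathbb Z})=H'_{\mathbb Z}$.*

*(b) If $Y$ is a loop at $a$, then $Y'$ is a loop at $a'$, and $\ell_{Y'}\circ\Psi=\ell_Y$ on $I(a)$.*

*Proof.* Fix distinct cycles $a,b$. For each bigon $Y$ on them, Lemmas 3.4(a) and 3.5 give
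$$\ell_Y\circ\Phi^{-1}=c_Y\ell_{Y'}\quad\text{with }c_Y>0.$$
We first show that $c_Y$ is independent of $Y$.

Four bigons $Y_{ij}$ as in the last proof satisfy $\ell_{Y_{11}}+\ell_{Y_{22}}=\ell_{Y_{12}}+\ell_{Y_{21}}$. Hence
$$\sum_{i,j}(-1)^{i+j}c_{Y_{ij}}\ell_{Y'_{ij}}=0 .\tag{3}$$
Form the complete bipartite graph whose two vertex classes are the connections from $a'$ to $b'$ and those from $b'$ to $a'$. The $Y'_{ij}$ are four distinct edges of this graph. Evaluate (3) on the indicator of a small neighbourhood of a point of one connection. This shows that, at each vertex, the coefficients of the incident edges sum to zero.

No vertex can therefore meet exactly one of the four edges. So the four edges form a quadrilateral, and their coefficients have equal absolute values. Any two bigons on $a,b$ belong to such a quadruple. Thus $c_Y=c$ is constant.

Now put
$$T=\{g\in I(a\cup b):\ell_Y(g)\in\mathbb Z\text{ for every bigon }Y\text{ on }a,b\},$$
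and define $T'$ similarly from $a',b'$. Then $\Phi(T)=c^{-1}T'$.

Let $\gamma\ne a,b$. Lemma 3.4(b) gives $\gamma(T)\subset\mathbb Z$. The indicator of a small neighbourhood of a point of $\gamma$ shows that $\gamma(T)=\mathbb Z$. Likewise $\gamma'(T')=\mathbb Z$. Therefore
$$\lambda_\gamma\mathbb Z=\gamma'(\Phi(T))=c^{-1}\mathbb Z.$$
So $\lambda_\gamma$ is the same for all $\gamma\neq a,b$. Given any two cycles, we can choose $a,b$ different from both. Hence $\lambda_\gamma$ is constant, and (a) follows from Lemma 3.1.

For (b), define
$$m(U)=\ell_Y(\Psi^{-1}[1_U])$$
for clopen sets $U\subset X'$ disjoint from $a'$. This function is finitely additive, shift invariant and not identically zero. It vanishes when $U\cap Y'=\emptyset$. By (a) and Lemma 3.4(a), its values are non-negative integers.

Repeatedly subdividing a set of positive mass produces a point $x\in Y'\setminus a'$ all of whose small clopen neighbourhoods have mass at least $1$. Each $U$ as above then contains at most $m(U)$ points of the orbit of $x$. The point $x$ is not periodic, since $a'$ is the only cycle in $Y'$. Hence its orbit connects $a'$ to itself. The resulting loop is recurrent, so it equals $Y'$.

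The positive functionals $\ell_{Y'}\circ\Psi$ and $\ell_Y$ have the same kernel. Both map $I(a)\cap H_{\mathbb Z}$ onto $\mathbb Z$. They are therefore equal. ∎

## 4. Proof of Theorem C′

The implications (1)⇒(2)⇒(3) are standard.

For a word $w$ placed on a finite interval, let $1_w$ be the indicator of its cylinder, and put $d(w)=\prod_jd_{w_j}$. Normalized rank identifies $K_0(A^{\otimes\mathbb Z})$, equivariantly and with the pointwise order, with
$$\mathcal D=\sum_w\mathbb Z\,\frac{1_w}{d(w)}\subset C(X,\mathbb Q).$$
By Theorem A, $K_0(E_A)=\mathcal D/\partial\mathcal D$, and its positive cone is the image of $\mathcal D^+$. Hence $K_0(E_A)\otimes\mathbb Q=H$, and the positive cone of $K_0(E_A)$ generates the rational cone $H^+$. Let $G$ be the image of $\mathcal D$ in $H$.

### (3) implies (4)

An order isomorphism of the $K_0$-groups induces an order isomorphism $\Phi:H\to H'$ with $\Phi(G)=G'$. Write $\Phi=\lambda\Psi$ as in Proposition 3.6. For a cycle $\gamma$, put
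$$d(\gamma)=\prod_{x\in\gamma}d_{x_0},\qquad\bar d(\gamma)=\prod_{x\in\gamma}\bar d_{x_0}.$$

**Step 1: $\Pi(A)=\Pi(A')$.** Using long cylinders, we see that restriction maps $\mathcal D$ onto the group of all functions $\gamma\to\mathbb Z[1/d(\gamma)]$. This has two consequences.

- $\gamma(G)=\mathbb Z[1/d(\gamma)]$.
- Every class in $G\cap I(\gamma)$ has a representative in $\mathcal D$ that vanishes on $\gamma$. To find it, solve $\partial h=f$ on $\gamma$ and lift $h$ to $\mathcal D$.

The first gives
$$\mathbb Z[1/d'(\gamma')]=\lambda\,\mathbb Z[1/d(\gamma)].$$
The group $\mathbb Z[1/n]$ is $p$-divisible exactly when $p\mid n$. So $d(\gamma)$ and $d'(\gamma')$ have the same prime factors, and $\lambda$ is a unit of $\mathbb Z[1/d(\gamma)]$. A prime lies in $\Pi(A)$ exactly when it divides $d(\gamma)$ for all $\gamma$. Hence $\Pi(A)=\Pi(A')$.

**Step 2: $\bar d(\gamma)=\bar d'(\gamma')$ for every cycle $\gamma$.** Fix a prime $p\notin\Pi(A)$, with valuation $v_p$. Choose a cycle $a$ with $p\nmid d(a)$. By Step 1, $p\nmid d'(a')$ and $v_p(\lambda)=0$. Define
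$$\nu(x)=v_p(d_{x_0})\ \text{ on }X,\qquad\nu'(x)=v_p(d'_{x_0})\ \text{ on }X'.$$
These functions vanish on $a$ and $a'$ respectively. We claim that, for each loop $Y=a\cup\kappa$,
$$\min\{v_p(\ell_Y(g)):g\in G\cap I(a)\}=-\ell_Y[\nu].\tag{4}$$

Indeed, every word $w$ occurring in a point $x\in\kappa$ satisfies
$$v_p(d(w))\le\sum_{j\in\mathbb Z}v_p(d_{x_j})=\ell_Y[\nu].$$
So $v_p(f(x))\ge-\ell_Y[\nu]$ for every $f\in\mathcal D$. Applying this to representatives that vanish on $a$ gives the inequality $\geq$ in (4). Equality is attained by $1_w/d(w)$ when $w$ is a sufficiently long central word of $x$.

The same formula holds for $Y'$. By Proposition 3.6(b),
$$\ell_{Y'}(G'\cap I(a'))=\lambda\,\ell_Y(G\cap I(a)).$$
Since $v_p(\lambda)=0$, we obtain
$$\ell_Y[\nu]=\ell_{Y'}[\nu']=\ell_Y(\Psi^{-1}[\nu'])$$
for every loop $Y$ at $a$. Lemma 3.4(b) now gives
$$\gamma[\nu]=\gamma(\Psi^{-1}[\nu'])=\gamma'[\nu']$$
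for all $\gamma\neq a$. For $\gamma=a$, both sides vanish. Thus $v_p(d(\gamma))=v_p(d'(\gamma'))$ for every $p\notin\Pi(A)$, as required.

**Step 3: the multisets agree.** We use a weighted form of the determinant argument of Parry and Sullivan [PS]. If a finite directed graph has weighted adjacency matrix $M$, the identity $\log\det=\operatorname{tr}\log$ gives the usual formal product
$$\det(1-zM)=\prod_\omega\big(1-\operatorname{weight}(\omega)\,z^{|\omega|}\big).\tag{5}$$
Here $\omega$ runs over the primitive closed paths, up to rotation.

Fix an integer $k\ge0$, and consider the formal power series
$$Z(z,t)=\prod_\gamma\big(1-\bar d(\gamma)^k z^{|\gamma|}t^{|\gamma'|}\big).$$
By Proposition 3.6(a), $\Psi^{-1}[1]=[r]$ for an integer-valued function $r$, and $\gamma[r]=|\gamma'|$. We may take $r$ to be a function on the edges of some $\mathcal G_n(X)$. Give the edge $w=w_0\cdots w_n$ the weight $\bar d_{w_0}^{\,k}t^{r(w)}$. By (5), $Z(z,t)$ is the determinant of a finite matrix of Laurent polynomials. It therefore has finitely many terms, so it is a polynomial in $z,t$.

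Only finitely many factors of the product contribute to a given power of $z$. We may thus put $t=1$ factor by factor. Formula (5) for a graph with one vertex gives
$$Z(z,1)=1-z\sum_{s\in S}\bar d_s^{\,k}.$$
Likewise, only finitely many factors contribute to a given power of $t$. Using Step 2 and the bijection $\gamma\mapsto\gamma'$, we get
$$Z(1,t)=1-t\sum_{s\in S'}(\bar d'_s)^k.$$
Evaluating at $(1,1)$ shows that $\sum_s\bar d_s^{\,k}=\sum_s(\bar d'_s)^k$ for all $k\ge0$. These power sums determine the multisets. This proves (4) of Theorem C′.

### (4) implies (1)

If $\Pi(A)=\emptyset$, then $A\cong A'$ and there is nothing more to prove. This completes the proof of Theorem C.

For the remaining case we use two published results.

- The two-sided shift on $M_p^{\otimes\mathbb Z}$ has the Rohlin property for $p\geq2$ (Kishimoto [Kis]).
- If two automorphisms of a unital AF algebra have the Rohlin property and agree on $K_0$, then they are conjugate up to an inner automorphism (Evans and Kishimoto [EK]).

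Let $p\in\Pi(A)$. Then $A=M_p\otimes A_1$ for some $A_1$. So the shift on $A^{\otimes\mathbb Z}$ has the shift on $M_p^{\otimes\mathbb Z}$ as a tensor factor, and hence has the Rohlin property. The same holds for $A'$.

The identity
$$\frac{1_w}{d(w)}=\sum_sd_s\frac{1_{ws}}{d(ws)}$$
shows that $\mathcal D$ is divisible by every prime in $\Pi(A)$. Thus $\mathcal D$ is the span of the functions $1_w/\bar d(w)$ over the ring $\mathbb Z[1/p:p\in\Pi(A)]$.

Identify $S$ with $S'$ so that $\bar d=\bar d'$. Then $\mathcal D=\mathcal D'$, with the same order, unit and shift. By Elliott's classification of AF algebras, this identification is induced by an isomorphism $A^{\otimes\mathbb Z}\cong A'^{\otimes\mathbb Z}$. Under it the two shifts agree on $K_0$. They are therefore conjugate up to an inner automorphism, and $E_A\cong E_{A'}$. ∎

## 5. Proof of Theorem D

A unital C\*-algebra $E$ has real rank at most one if every pair of self-adjoint elements can be approximated by self-adjoint pairs $(a,b)$ with $Ea+Eb=E$ [BP].

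Let $E=C^*(\Lambda\rtimes\mathbb Z)$. It suffices to approximate self-adjoint pairs of the form
$$a=\sum_{|j|\le n}a_ju^j,\qquad b=\sum_{|j|\le n}b_ju^j,\qquad a_j,b_j\in\mathbb C\Lambda,\quad n\ge1 .$$
Define the Sylvester matrix $\operatorname{Syl}(a,b)\in M_{4n}(\mathbb C\Lambda)$ as follows. Its rows are the left coefficients of the $4n$ elements
$$u^ka,\quad u^kb\qquad(0\le k<2n)$$
with respect to $u^{-n},\dots,u^{3n-1}$. This matrix depends linearly on $(a,b)$. If it is invertible, then $u^0=1$ is a left linear combination of these $4n$ elements, so $Ea+Eb=E$.

Consider the self-adjoint elements
$$a^\circ=u^n+u^{-n},\qquad b^\circ=i(u^n-u^{-n}).$$
The complex span of the $u^ka^\circ$ and $u^kb^\circ$ contains all of $u^{-n},\dots,u^{3n-1}$. So $\operatorname{Syl}(a^\circ,b^\circ)$ is an invertible scalar matrix.

Since $\Lambda$ is locally finite, $\operatorname{Syl}(a,b)$ lies in the finite-dimensional algebra $M_{4n}(\mathbb C\Delta)$ for some finite subgroup $\Delta$. Hence
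$$\operatorname{Syl}(a+ta^\circ,b+tb^\circ)=\operatorname{Syl}(a,b)+t\operatorname{Syl}(a^\circ,b^\circ)$$
is invertible for all but finitely many $t$. Taking $t$ real and small shows that $E$ has real rank at most one.

As observed in [FPV], the real rank is not zero, because $E$ has the quotient $C^*\mathbb Z=C(\mathbb T)$. ∎
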